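\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\euc}{\mathrm{euc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\injrad}{\operatorname{injrad}}

\title{A short proof that quasihyperbolic domains are CAT(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikonen and Pandey recently showed that the quasihyperbolic metric of an arbitrary proper Euclidean domain is CAT(2). We give a short proof of their theorem. One convolution of the squared distance to the complement produces complete smooth metrics on the whole space with sectional curvature at most $2$. By Wirtinger's inequality, these metrics have no geodesic loops shorter than $\sqrt2\,\pi$. The rest is textbook comparison geometry.

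The argument covers a class of densities that is closed under restriction to subspaces. As a consequence, the theorem extends to domains in Hilbert spaces.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and main results}
Let $\Omega\subsetneq\R^n$ be a domain, and put $\delta_\Omega(x)=\dist(x,\R^n\setminus\Omega)$ for $x\in\R^n$. The \emph{quasihyperbolic metric} of $\Omega$ is
\[
k_\Omega(x,y)=\inf_\gamma\int_\gamma\frac{ds}{\delta_\Omega},
\]
where $\gamma$ runs over the rectifiable curves in $\Omega$ from $x$ to $y$. It originates in the work of Gehring and Palka \cite{GP} and is now a standard tool in the study of uniform domains and Gromov hyperbolicity \cite{GO,BHK}.

The local geometry of $k_\Omega$ is delicate because $\delta_\Omega$ need not be differentiable. V\"ais\"al\"a \cite{V09} conjectured, among other things, that below a universal scale quasihyperbolic geodesics are unique and can be prolonged, and he verified this in the plane. Herron \cite{Herron} later showed that planar quasihyperbolic domains are $\CAT(1)$. In higher dimensions, Ikonen and Pandey settled the conjectures by means of the following theorem.

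\begin{theorem}[{\cite[Theorem~1.1]{IP}}]\label{thm:main}
Let $n\geq2$ and let $\Omega\subsetneq\R^n$ be a domain. Then $(\Omega,k_\Omega)$ is $\CAT(2)$.
\end{theorem}

For $n\geq3$ the constant $2$ cannot be lowered \cite[Theorem~1.3]{IP}.

The proof in \cite{IP}, the only one we know of, approximates twice. The complement of $\Omega$ is replaced by a finite set $\{p_i\}$, and the density $\max_i|x-p_i|^{-1}$ is then replaced by an $\ell^\beta$-norm, whose curvature is computed explicitly. The injectivity radius is estimated separately at the ends of the resulting manifold, by a blow-up to a cylinder and the stability of the geodesic flow. This reduces the problem to smooth closed geodesics, to which the Fenchel--Borsuk theorem applies.

We replace these steps by two observations. The first is that the curvature bound comes from the concavity of
\begin{equation}\label{eq:asplund}
\delta_\Omega(x)^2-|x|^2=\inf_{p\notin\Omega}\bigl(|p|^2-2\langle x,p\rangle\bigr),
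\end{equation}
a property that survives convolution. The second is that along any unit-speed geodesic $\gamma$ of the smoothed metric, the function $q=|\gamma-\gamma(0)|^2$ satisfies
\[
q''+\tfrac12q\geq0.
\]
Thus $\gamma$ cannot return to its initial point before time $\sqrt2\,\pi$, which is exactly the bound that $\CAT(2)$ requires. The loop is allowed to have a corner. Hence the injectivity radius is bounded at every point directly, and the ends need no attention.

Only two properties of $\delta_\Omega$ enter. Call $u\colon\R^n\to[0,\infty)$ \emph{admissible} if
\[
u\text{ is $1$-Lipschitz}\qquad\text{and}\qquad x\mapsto u(x)^2-|x|^2\text{ is concave}.
\]
For a rectifiable curve $\gamma$ in $\{u>0\}$, write $\ell_u(\gamma)=\int_\gamma ds/u$. If $x$ and $y$ lie in the same component of $\{u>0\}$, let $d_u(x,y)$ be the infimum of $\ell_u$ over such curves from $x$ to $y$. We prove Theorem~\ref{thm:main} in the following form.

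\begin{theorem}\label{thm:admissible}
Let $n\geq2$, let $u\colon\R^n\to[0,\infty)$ be admissible, and let $\Omega$ be a component of $\{u>0\}$. Then $(\Omega,d_u)$ is $\CAT(2)$.
\end{theorem}

Quasihyperbolic geometry in Hilbert spaces was developed by V\"ais\"al\"a \cite{V07}. Since admissibility passes to linear subspaces, we also obtain the following extension, which we have not seen elsewhere.

\begin{corollary}\label{cor:hilbert}
Let $H$ be a real Hilbert space with $\dim H\geq2$ and let $\Omega\subsetneq H$ be a domain. Then $(\Omega,k_\Omega)$ is $\CAT(2)$. In particular, any two points with $k_\Omega(x,y)<\pi/\sqrt2$ are joined by exactly one quasihyperbolic geodesic.
\end{corollary}

In infinite dimensions even the existence of quasihyperbolic geodesics can fail; see \cite[Section~1.1]{V13}.

\begin{remark}[Relation to earlier work]
We keep the general plan of Ikonen and Pandey: approximate by smooth conformal metrics, bound their curvature and, through Klingenberg's lemma, their injectivity radius, and pass to the limit. The concavity of \eqref{eq:asplund} is due to Asplund \cite{Asplund}. It appears in \cite[Remark~5.2 and Lemma~5.3]{IP} together with a convolution argument, where it yields a distributional curvature formula but is not used to prove Theorem~\ref{thm:main}.

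The inequality $|\gamma''|\leq|\gamma'|$ behind our loop estimate is a smooth relative of Martin's bound on the Euclidean curvature of quasihyperbolic geodesics \cite{Martin}; compare \cite[Lemma~2.8]{IP}. Related estimates, showing that short quasihyperbolic geodesics move away from their initial point, are used to study spheres in \cite{V07} and \cite[Section~6.3]{IP}. For periodic curves, the same inequality underlies Yorke's bound on the periods of Lipschitz differential equations \cite{Yorke}, and the use of Wirtinger's inequality in that setting is well known \cite{BFM,Perov}.
\end{remark}

\subsection{Outline of the manuscript}
Sections~\ref{sec:riemannian} and~\ref{sec:metric} state the classical facts that we use. No result of \cite{IP} is needed. In Section~\ref{sec:smooth}, we smooth an admissible function and show that the resulting metrics are $\CAT(2)$. In Section~\ref{sec:proofs}, we pass to the limit and obtain Theorems~\ref{thm:main} and~\ref{thm:admissible}. Corollary~\ref{cor:hilbert} is deduced in Section~\ref{sec:hilbert}.

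\section{Preliminaries on Riemannian geometry}\label{sec:riemannian}

Throughout, $n\geq2$, $\kappa>0$, and $D_\kappa=\pi/\sqrt\kappa$. The symbols $\langle\cdot,\cdot\rangle$, $|\cdot|$, $\nabla$, $\Hess$, and $ds$ always have their Euclidean meaning.

\subsection{Geodesic loops}
A \emph{geodesic loop} of length $L>0$ in a Riemannian manifold is a unit-speed geodesic $\gamma$ defined on $[0,L]$ with $\gamma(0)=\gamma(L)$. We do not require that $\gamma'(0)=\gamma'(L)$.

In a complete manifold, a nearest cut point of $p$ is either conjugate to $p$ along a minimizing geodesic or is the midpoint of a geodesic loop at $p$ of length $2\injrad(p)$. This is Klingenberg's lemma \cite{Klingenberg}; see \cite[Chapter~13, Proposition~2.12]{doCarmo}. If the sectional curvature is at most $\kappa$, no conjugate point occurs before time $D_\kappa$ \cite[Theorem~11.12]{Lee}. Together these facts give the following.

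\begin{theorem}[Klingenberg]\label{thm:klingenberg}
Let $(M,g)$ be a complete Riemannian manifold with sectional curvature $K_g\leq\kappa$. If $\injrad(p)<D_\kappa$, then there is a geodesic loop at $p$ of length $2\injrad(p)$.
\end{theorem}

\subsection{Conformal changes}
Let $u\colon\R^n\to(0,\infty)$ be smooth and let $g=u^{-2}g_{\euc}$, so that $d_u$ is the Riemannian distance of $g$. We apply the standard formulas for a metric $e^{2F}g_{\euc}$ \cite[Proposition~7.29 and Theorem~7.30]{Lee} with $F=-\log u$. The geodesic equation of $g$ becomes
\begin{equation}\label{eq:geodesic}
u\,\gamma''=2\langle\nabla u,\gamma'\rangle\gamma'-|\gamma'|^2\nabla u,
\end{equation}
with $u$ and $\nabla u$ evaluated along $\gamma$. The sectional curvature of a plane $\Pi$ with Euclidean orthonormal basis $e_1,e_2$ is
\begin{equation}\label{eq:curvature}
K_g(\Pi)=u\Hess u(e_1,e_1)+u\Hess u(e_2,e_2)-|\nabla u|^2.
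\end{equation}

\section{Preliminaries on metric geometry}\label{sec:metric}

\subsection{Alexandrov geometry}
We follow \cite{BH}. A metric space is $\CAT(\kappa)$ if points at distance less than $D_\kappa$ are joined by geodesic segments, and distances between points of any geodesic triangle of perimeter less than $2D_\kappa$ are at most the corresponding distances in its comparison triangle on the sphere of curvature $\kappa$. We need two standard ways of recognizing such spaces.

\begin{lemma}\label{lem:criterion}
Let $(M,g)$ be a complete connected Riemannian manifold with $K_g\leq\kappa$ in which every geodesic loop has length at least $2D_\kappa$. Then $M$ is $\CAT(\kappa)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:klingenberg}, $\injrad(p)\geq D_\kappa$ for all $p$. Hence points at distance less than $D_\kappa$ are joined by a unique geodesic segment. Since $M$ is proper, this segment varies continuously with its endpoints by the Arzel\`a--Ascoli theorem. Moreover, $M$ is locally $\CAT(\kappa)$ \cite[Theorem~II.1A.6]{BH}. By Alexandrov's patchwork theorem \cite[Proposition~II.4.9]{BH}, a space with these three properties is $\CAT(\kappa)$.
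\end{proof}

\begin{theorem}[{Four-point limits, \cite[Theorem~II.3.9]{BH}}]\label{thm:limit}
Let $(X,d)$ be a complete length space and let $(X_j,d_j)$, $j\in\mathbb N$, be $\CAT(\kappa)$ spaces. Suppose that, given $x_1,\dots,x_4\in X$ and $\eps>0$, infinitely many $X_j$ contain points $y_1,\dots,y_4$ with $|d(x_a,x_b)-d_j(y_a,y_b)|<\eps$ for all $a,b$. Then $X$ is $\CAT(\kappa)$.
\end{theorem}

\subsection{Basic estimates}
The next lemma is classical for $u=\delta_\Omega$; see \cite[Lemma~2.1]{GP} and \cite[Proposition~2.8]{BHK}. The statement and the proof remain valid with $\R^n$ replaced by a Hilbert space.

\begin{lemma}\label{lem:basic}
Let $u\colon\R^n\to[0,\infty)$ be $1$-Lipschitz and let $\Omega$ be a component of $\{u>0\}$. If a curve $\gamma$ in $\Omega$ starts at $x$ and $\ell_u(\gamma)\leq R$, then
\begin{equation}\label{eq:harnack}
e^{-R}u(x)\leq u\leq e^Ru(x)\quad\text{on }\gamma.
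\end{equation}
Moreover, $(\Omega,d_u)$ is a complete length space.
\end{lemma}

\begin{proof}
Integrating $|\frac{d}{ds}\log u|\leq1/u$ along $\gamma$ gives \eqref{eq:harnack}. In particular, the Euclidean length of $\gamma$ is at most $Re^Ru(x)$. It follows that a $d_u$-Cauchy sequence $(x_j)$ converges in norm to a point $z$ with $u(z)>0$. For large $j$ we have $u\geq u(z)/2$ on the segment $[x_j,z]$, so $z\in\Omega$ and $d_u(x_j,z)\leq2|x_j-z|/u(z)\to0$. Finally, $d_u$ is a length metric by construction.
\end{proof}

\section{Smooth admissible metrics}\label{sec:smooth}

\subsection{The smooth approximation}
We mollify $u^2$ rather than $u$, and we do so on all of $\R^n$.

\begin{proposition}\label{prop:smoothing}
For every admissible $u$ and every $\eps>0$, there is a smooth positive admissible function $u_\eps$ on $\R^n$ with $|u_\eps-u|\leq2\eps$.
\end{proposition}

\begin{proof}
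Choose a smooth probability density $\eta$ supported in $B(0,\eps)$, and put
\[
v(x)=\Bigl(\int u(x-z)^2\,\eta(z)\,dz\Bigr)^{1/2},
\qquad
u_\eps=\sqrt{v^2+\eps^2}.
\]
Then $u_\eps$ is smooth and positive. By the triangle inequality in $L^2(\eta\,dz)$, the function $v$ is $1$-Lipschitz and $|v-u|\leq\eps$. Hence $u_\eps$ is $1$-Lipschitz and $|u_\eps-u|\leq2\eps$. For each $z$, the function $x\mapsto u(x-z)^2-|x|^2$ is concave, since it differs from $u(x-z)^2-|x-z|^2$ by an affine function. Averaging over $z$ shows that $u_\eps^2-|\cdot|^2$ is concave.
\end{proof}

\subsection{The geometry of the smooth metrics}
In this subsection, $u$ is a smooth positive admissible function on $\R^n$ and $g=u^{-2}g_{\euc}$.

\begin{theorem}\label{thm:smooth}
The space $(\R^n,d_u)$ is $\CAT(2)$.
\end{theorem}

This rests on two propositions, one for each condition in the definition of admissibility.

\begin{proposition}\label{prop:curvature}
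The metric $g$ satisfies $K_g\leq2$.
\end{proposition}

\begin{proposition}\label{prop:loops}
Every geodesic loop of $g$ has length at least $2D_2=\sqrt2\,\pi$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The metric $g$ is complete by Lemma~\ref{lem:basic}. The two propositions are the remaining hypotheses of Lemma~\ref{lem:criterion} for $\kappa=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curvature}]
Since $u^2-|\cdot|^2$ is concave, every unit vector $e$ satisfies
\[
u\Hess u(e,e)=\tfrac12\Hess(u^2)(e,e)-\langle\nabla u,e\rangle^2\leq1.
\]
Now \eqref{eq:curvature} gives $K_g\leq2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loops}]
Let $\gamma\colon[0,L]\to\R^n$ be a geodesic loop at $p$. Unit speed means that $|\gamma'|=u(\gamma)$. Writing $T=\gamma'/|\gamma'|$, we can therefore put \eqref{eq:geodesic} in the form
\[
\gamma''=|\gamma'|\,\bigl(2\langle\nabla u,T\rangle T-\nabla u\bigr).
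\]
The vector in parentheses is the reflection of $\nabla u$ in the line $\R T$, so its norm is $|\nabla u|\leq1$. Thus $|\gamma''|\leq|\gamma'|$, and the function $q=|\gamma-p|^2$ satisfies
\begin{align*}
q''=2|\gamma'|^2+2\langle\gamma-p,\gamma''\rangle
&\geq2|\gamma'|^2-2\sqrt q\,|\gamma'|\\
&=2\bigl(|\gamma'|-\tfrac12\sqrt q\bigr)^2-\tfrac12q
\geq-\tfrac12q.
\end{align*}
Since $q\geq0$ and $q(0)=q(L)=0$, Wirtinger's inequality and integration by parts give
\[
\frac{\pi^2}{L^2}\int_0^Lq^2\,dt
\leq\int_0^L(q')^2\,dt
=-\int_0^Lq\,q''\,dt
\leq\frac12\int_0^Lq^2\,dt.
\]
As $\gamma$ is not constant, $q\not\equiv0$. Hence $L\geq\sqrt2\,\pi$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:admissible}}\label{sec:proofs}

The smooth metrics live on all of $\R^n$, so it remains to check that their shortest curves between two given points of $\Omega$ eventually stay in $\Omega$. For related convergence results on quasihyperbolic distances, see \cite{HRS} and \cite[Section~3.4]{IP}.

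\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
Let $u_\eps$ be given by Proposition~\ref{prop:smoothing}. Each $(\R^n,d_{u_\eps})$ is $\CAT(2)$ by Theorem~\ref{thm:smooth}, and $(\Omega,d_u)$ is a complete length space by Lemma~\ref{lem:basic}. In view of Theorem~\ref{thm:limit}, it is enough to show that
\begin{equation}\label{eq:convergence}
\lim_{\eps\to0}d_{u_\eps}(x,y)=d_u(x,y)\qquad\text{for all }x,y\in\Omega.
\end{equation}

On a fixed rectifiable curve in $\Omega$, we have $1/u_\eps\to1/u$ uniformly. Hence $\limsup_{\eps\to0}d_{u_\eps}(x,y)\leq d_u(x,y)$.

For the opposite inequality, put $R=d_u(x,y)+1$ and $c=e^{-R}u(x)/2$. Let $\gamma_\eps$ be a $d_{u_\eps}$-shortest curve in $\R^n$ from $x$ to $y$. For small $\eps$ we have $\ell_{u_\eps}(\gamma_\eps)\leq R$, $u_\eps(x)\geq u(x)/2$, and $2\eps<c$. Then \eqref{eq:harnack}, applied to $u_\eps$, gives $u_\eps\geq c$ on $\gamma_\eps$, and so
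\[
u\geq u_\eps-2\eps\geq(1-2\eps/c)\,u_\eps>0\quad\text{on }\gamma_\eps.
\]
Thus $\gamma_\eps$ lies in $\Omega$, and
\[
d_u(x,y)\leq\ell_u(\gamma_\eps)\leq(1-2\eps/c)^{-1}d_{u_\eps}(x,y).
\]
Letting $\eps\to0$ proves \eqref{eq:convergence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $u=\delta_\Omega$ is $1$-Lipschitz on $\R^n$, and \eqref{eq:asplund} exhibits $u^2-|\cdot|^2$ as an infimum of affine functions. Hence $u$ is admissible. Since $\{u>0\}=\Omega$ and $d_u=k_\Omega$, Theorem~\ref{thm:admissible} applies.
\end{proof}

\section{A consequence of Theorem~\ref{thm:admissible}}\label{sec:hilbert}

\begin{proof}[Proof of Corollary~\ref{cor:hilbert}]
The identity \eqref{eq:asplund} holds in $H$, so the restriction of $\delta_\Omega$ to any finite-dimensional subspace is admissible. By Lemma~\ref{lem:basic}, $(\Omega,k_\Omega)$ is a complete length space. Since $1/\delta_\Omega$ is Lipschitz in a uniform neighbourhood of any rectifiable curve in $\Omega$, inscribing fine polygons shows that polygonal curves suffice in the definition of $k_\Omega$.

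The mutual $k_\Omega$-distances of four points of $\Omega$ form a vector in $\R^6$. The set of all these vectors is separable. We can therefore choose $x_1,x_2,\ldots\in\Omega$ so that quadruples from this sequence realize a dense subset of it. For each $j$, join every two of $x_1,\dots,x_j$ by a polygonal curve in $\Omega$ whose quasihyperbolic length exceeds their distance by at most $1/j$. Let $V_j$ be a finite-dimensional subspace of dimension at least two that contains these points and curves. Put $u_j=\delta_\Omega|_{V_j}$, and let $X_j$ be the component of $\{u_j>0\}=\Omega\cap V_j$ containing $x_1$. Then $(X_j,d_{u_j})$ is $\CAT(2)$ by Theorem~\ref{thm:admissible}, and
\[
k_\Omega(x_a,x_b)\leq d_{u_j}(x_a,x_b)\leq k_\Omega(x_a,x_b)+1/j
\qquad\text{for }a,b\leq j.
\]
Theorem~\ref{thm:limit} shows that $(\Omega,k_\Omega)$ is $\CAT(2)$. The last assertion of the corollary holds in every $\CAT(2)$ space \cite[Proposition~II.1.4]{BH}.
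\end{proof}

\begin{thebibliography}{99}

\bibitem{Asplund}
E.~Asplund, \emph{\v{C}eby\v{s}ev sets in Hilbert space}, Trans. Amer. Math. Soc. \textbf{144} (1969), 235--240.

\bibitem{BHK}
M.~Bonk, J.~Heinonen, and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, Berlin, 1999.

\bibitem{BFM}
S.~Busenberg, D.~Fisher, and M.~Martelli, \emph{Better bounds for periodic solutions of differential equations in Banach spaces}, Proc. Amer. Math. Soc. \textbf{98} (1986), 376--378.

\bibitem{doCarmo}
M.~P. do~Carmo, \emph{Riemannian geometry}, Birkh\"auser, Boston, 1992.

\bibitem{GO}
F.~W. Gehring and B.~G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{GP}
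F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{Herron}
D.~A. Herron, \emph{Quasihyperbolic metric universal covers}, Rev. Mat. Iberoam. (2021).

\bibitem{HRS}
D.~A. Herron, A.~Richard, and M.~A. Snipes, \emph{Chordal Hausdorff convergence and quasihyperbolic distance}, Anal. Geom. Metr. Spaces \textbf{8} (2020), 36--67.

\bibitem{IP}
T.~Ikonen and A.~Pandey, \emph{Quasihyperbolic domains are CAT(2)}, preprint (2026), arXiv:2609.24610.

\bibitem{Klingenberg}
W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. (2) \textbf{69} (1959), 654--666.

\bibitem{Lee}
J.~M. Lee, \emph{Introduction to Riemannian manifolds}, 2nd ed., Grad. Texts in Math., vol.~176, Springer, Cham, 2018.

\bibitem{Martin}
G.~J. Martin, \emph{Quasiconformal and bi-Lipschitz homeomorphisms, uniform domains and the quasihyperbolic metric}, Trans. Amer. Math. Soc. \textbf{292} (1985), 169--191.

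\bibitem{Perov}
A.~I. Perov, \emph{Jorke's theorem and Wirtinger's inequality}, Math. Notes \textbf{70} (2001), 213--220.

\bibitem{V07}
J.~V\"ais\"al\"a, \emph{Quasihyperbolic geometry of domains in Hilbert spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{32} (2007), 559--578.

\bibitem{V09}
J.~V\"ais\"al\"a, \emph{Quasihyperbolic geometry of planar domains}, Ann. Acad. Sci. Fenn. Math. \textbf{34} (2009), 447--473.

\bibitem{V13}
J.~V\"ais\"al\"a, \emph{Tangential properties of quasihyperbolic geodesics in Banach spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 825--837.

\bibitem{Yorke}
J.~A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
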